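\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{Difference schemes and Huygens' principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no stable explicit difference scheme for the wave
equation in $d\ge2$ space dimensions has a lacuna inside the light
cone. Thus Huygens' principle cannot be preserved exactly on a grid,
whatever the stencil, the number of time levels and the number of
components. Moreover, in every timelike lattice direction there is
a tail which decays at most exponentially, and exponential decay
does occur. The proof uses the monodromy of the complex dispersion
surfaces.
\end{abstract}
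\maketitle

\section{Introduction}

In \cite{RTT1,RTT2} Ryaben'kii, Tsynkov and Turchaninov turned
Huygens' principle for the three-dimensional wave equation into a
tool for long-time computations and artificial boundary conditions.
The difference schemes used there have lacunas only in the limit of
a fine mesh: the field behind the rear front is small, but not zero.
This raises the question whether some other scheme has an exact
lacuna. It is the lattice version of the problems of Hadamard
\cite{H} and Petrovsky \cite{P}, and as far as we know it has
remained open.

Our main result is that the answer is negative for all explicit
schemes which are stable and consistent in the sense of section 2.
The scheme may be conservative or dissipative, and no genericity is
assumed. The same holds for the Maxwell, Weyl and acoustic equations.
We obtain this from a general non-vanishing theorem for the
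coefficients of rational functions of several variables.

Two earlier results are closest to ours. Duistermaat and van der
Kallen \cite{DK} proved that the constant terms of the powers of a
Laurent polynomial cannot decay faster than exponentially if its
Newton polytope contains the origin. This covers scalar schemes with
two time levels, but such schemes cannot approximate the wave
equation. Baryshnikov, Melczer and Pemantle \cite{BMP} showed that a
lacuna of the tangent cone makes the exponential growth rate of the
coefficients of a rational function drop. We show that for explicit
schemes the rate never drops to zero.

The passage from vanishing integrals to vanishing homology classes
follows the idea of Petrovsky and of Atiyah, Bott and G{\aa}rding
\cite{ABG}. The obstruction itself comes from the behaviour of the
dispersion variety at infinity in the complex torus, and has no
counterpart for differential equations.

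\section{Wave equation and explicit difference schemes}

For odd $d\ge3$ the fundamental solution of the equation
$u_{tt}=\Delta u$ in $\R^{d+1}$ vanishes inside the light cone. This
is Huygens' principle in the narrow sense of Hadamard, and the
interior of the cone is the basic example of a lacuna.

We write the points of the grid $\Z^{d+1}$ as $m=(n,t)$ with
$n\in\Z^d$. Let $\zeta=(x,z)=(x_1,\dots,x_d,z)$ be the coordinates on
the torus $\T=(\C^*)^{d+1}$, and put $\zeta^m=x^nz^t$. The generating
function of a grid function $u$ is
$$\hat u=\sum_m u(m)\,\zeta^{-m}.$$
Multiplication by $x_j$ corresponds to the shift $T_ju(n)=u(n+e_j)$.

An {\it explicit scheme} is a recursion
\begin{equation}\label{scheme}
U(\cdot,t+1)=A(T_1,\dots,T_d)\,U(\cdot,t),
\end{equation}
where $U$ takes values in $\C^N$ and $A(x)$ is a matrix of Laurent
polynomials. Schemes with several time levels, staggered grids or
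periodic coefficients take this form after increasing $N$. The {\it
Green's matrix} $E(n,t)$ and the characteristic polynomial $D$ are
defined by
$$\hat E=\sum_{t\ge0}A(x)^tz^{-t}=z\,(z-A(x))^{-1},\qquad
D(x,z)=\det(z-A(x)).$$

For a Laurent polynomial $F$ let $F_0(\xi,\tau)$ denote the lowest
homogeneous part of the Taylor series of
$F(e^{\xi_1},\dots,e^{\xi_d},e^\tau)$ at the origin. We impose two
conditions.

\medskip
{\bf Stability.} $D(x,z)\ne0$ whenever $|x_1|=\dots=|x_d|=1$ and
$|z|>1$.

{\bf Consistency.} $D_0=(\tau^2-a(\xi))^\mu\,h(\xi,\tau)$, where
$\mu\ge1$, $a$ is a positive definite real quadratic form, and $h$
has no zeros on the real cone $\tau^2=a(\xi)$ outside the origin.
\medskip

The first is von Neumann's necessary condition. The second says that
the scheme carries long waves with the dispersion law of the wave
equation, and that no other branch of long waves crosses this one.
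For a scalar approximation of the wave equation $\mu=1$ and $h$ is
constant. We call $(n,t)\in\R^{d+1}$ {\it timelike} if $t>0$ and
$(n,\xi)^2<t^2a(\xi)$ for all real $\xi\ne0$. The timelike vectors
fill the interior of the light cone.

Here are some examples. Put $\Lambda(x)=\sum_j(2-x_j-x_j^{-1})$. The
scheme of Courant, Friedrichs and Lewy \cite{CFL} has
$$D=(z-1)^2+c^2z\Lambda,\qquad D_0=\tau^2-c^2(\xi,\xi),$$
and is stable for $dc^2\le1$. For Yee's scheme for the Maxwell
equations \cite{Y} this polynomial is squared and multiplied by
$(z-1)^2$, so $\mu=2$ and $h=\tau^2$. The unitary automaton for the
Weyl equation \cite{BB} has $N=2$ and $D_0=\tau^2-(\xi,\xi)$.

We say that an open cone $C\subset\R^{d+1}$ is a {\it lacuna} of the
scheme if $E$ vanishes at all grid points of some translate of $C$.
For $d=1$ the scheme with $A={\rm diag}(x,x^{-1})$ is stable and
consistent, and the whole interior of the light cone is a lacuna. We
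will show that for $d\ge2$ not even a part of it can be one.

\section{Dispersion surfaces and linking cycles}

From now on $d\ge2$, and homology and cohomology have complex
coefficients. We begin with a version of the de Rham theorem for
singular hypersurfaces, in the spirit of \cite{BH}.

\begin{prop}\label{derham}
Let $Y=\{f=0\}\subset\C^d$ be an algebraic hypersurface, and let $F$
be a polynomial which vanishes on no component of $Y$. Let
$\pi:M\to Y$ be a holomorphic map from a complex manifold, and
$c\in H_{d-1}(M)$. If $\int_c\pi^*(F\varphi)=0$ for all polynomial
$(d-1)$-forms $\varphi$ on $\C^d$, then $\pi_*c=0$ in $H_{d-1}(Y)$.
\end{prop}

\begin{proof}
By Taylor approximation the assumption holds for all entire forms
$\varphi$. The cohomology of a closed subvariety of $\C^d$ is the
direct limit of the cohomology of its neighbourhoods, and by
\cite{S} it is enough to take Stein neighbourhoods. So any class in
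$H^{d-1}(Y)$ is represented by a closed holomorphic form $\alpha$ on
a Stein neighbourhood $U$ of $Y$.

The affine variety $Y'=\{f=F=0\}$ has dimension at most $d-2$, so
$H^{d-1}(Y')=0$ by \cite{N}. Hence $\alpha=d\psi$ near $Y'$, with
$\psi$ holomorphic. Let $\mathcal I$ be the ideal sheaf generated by
$f$ and $F$. By Cartan's theorem B there is an entire form
$\tilde\psi$ which is congruent to $\psi$ modulo $\mathcal I^2$ near
$Y'$. Then the coefficients of $\alpha-d\tilde\psi$ are sections of
$\mathcal I$ on $U$. Using theorem B twice more, we write
$\alpha-d\tilde\psi=f\alpha_1+F\alpha_2$ on $U$ and choose an entire
form $\varphi$ congruent to $\alpha_2$ modulo $f$. Thus
$\pi^*\alpha=d\pi^*\tilde\psi+\pi^*(F\varphi)$, and
$\int_c\pi^*\alpha=0$.
\end{proof}

Now let $P\ne z$ be an irreducible element of
$\C[x_1^{\pm1},\dots,x_d^{\pm1}][z]$ such that
\begin{equation}\label{stab}
P\ \text{is monic in}\ z,\qquad P\ne0\quad\text{for}\quad
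|x_1|=\dots=|x_d|=1,\ |z|>1 .
\end{equation}
Let $Z=\{P=0\}\subset\T$. Fix a primitive vector
$r=(p,q)\in\Z^{d+1}$ with $q>0$ and complete it to a basis
$m_1,\dots,m_d,r$ of $\Z^{d+1}$. Then
$$y_i=\zeta^{m_i},\qquad w=\zeta^r=x^pz^q$$
are coordinates on $\T$. We assume that $w$ is not constant on $Z$.
For $r=(0,1)$ the level sets of $w$ on $Z$ are the complex surfaces
of fixed frequency; other $r$ correspond to moving observers.

Let $\bar Z$ be the closure of $Z$ in $\PP^d\times\PP^1$, with affine
coordinates $y$ and $w$. Choose a projective resolution of
singularities $\pi:X\to\bar Z$ such that the complement of
$X^\circ=\pi^{-1}(Z)$ is a divisor with simple normal crossings. The
fibres of $w$ are denoted by $\T_w$, $Z_w$, $\bar Z_w$, $X_w$,
$X_w^\circ$. By generic smoothness and the constructibility of direct
images, there is a subset $B\subset\C^*$ with finite complement over
which

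1) $X$ and $X^\circ$ are smooth locally trivial fibrations;

2) $P|_{\T_w}$ has no multiple factors, and $\pi:X_w\to\bar Z_w$ is an
isomorphism between dense Zariski open subsets;

3) the spaces $H^{d-1}(\bar Z_w)$ form a local system.

\noindent In particular, the subspaces
$$W_w=\pi^*H^{d-1}(\bar Z_w)\subset H^{d-1}(X_w)$$
are preserved by monodromy.

Put $L=(\log|x_1|,\dots,\log|x_d|)$. Since $q\ne0$, the fibres of
$L:\T_w\to\R^d$ are the compact tori $|y_i|={\rm const}$. Fix
$b\in\R^d$ with rationally independent coordinates. If $L-sb$ and
$\log|w|$ stay bounded as $s\to+\infty$, then $|x^nz^t|$ is of order
$\exp\big(s\,(n-tp/q,b)\big)$. The linear form $(n-tp/q,b)$ on
$\Z^{d+1}$ has kernel $\Z r$. Therefore in the expansion
$P=\sum_lP^{(l)}(w)\,y^l$ a single monomial $y^{l_0}$ dominates all
the others. We remove the zeros of $P^{(l_0)}$ from $B$.

Take $R>1$ such that the circle $|w|=R$ lies in $B$, and a closed
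annulus $\mathcal A=\{R_1\le|w|\le R_2\}\subset B$ with
$1<R_1<R<R_2$. Let $O_0\subset\R^d$ be a small closed ball centred at
the origin, and $O_1$ the closed unit ball centred at $sb$, with $s$
large. By \eqref{stab} and by the choice of $l_0$ we have
\begin{equation}\label{miss}
|w|<R_1\ \text{ on }\ Z\cap L^{-1}(O_0),\qquad
w\notin\mathcal A\ \text{ on }\ Z\cap L^{-1}(O_1).
\end{equation}
In what follows $O_0$ is decreased and $s$ is increased whenever
necessary.

Choose $d$-forms $\rho_0,\rho_1$ on $\R^d$ with integral $1$,
supported in $O_0,O_1$, and a compactly supported $(d-1)$-form $\beta$
with
$$d\beta=\rho_0-\rho_1 .$$
We use the same letters for their pull-backs by $L$ and $L\circ\pi$.
By \eqref{miss} the form $\beta$ is closed on the part of $X^\circ$
lying over $\mathcal A$, and its support is proper over $\mathcal A$.
So Poincar\'e duality gives a locally constant family of {\it linking
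cycles}
$$\delta_w\in H_{d-1}(X^\circ_w),\qquad
\int_{\delta_w}\alpha=\int_{X_w^\circ}\alpha\wedge\beta,\qquad
w\in\mathcal A .$$
We need three properties of them. Let $\langle\,\cdot\,\rangle_w$
denote the mean value over the torus $\T_w\cap L^{-1}(0)$.

\begin{prop}\label{periods}
Let $\varphi$ be a $(d-1)$-form in $dy_1,\dots,dy_d$ whose
coefficients are Laurent polynomials in $y,w$, and write
$d_yP\wedge\varphi=H\,\frac{dy_1}{y_1}\wedge\dots\wedge
\frac{dy_d}{y_d}$. Then
$$\int_{\delta_w}\pi^*\varphi=\pm(2\pi i)^{d-1}\langle H/P\rangle_w+
(\text{a rational function of }w).$$
\end{prop}

\begin{proof}
On $\T_w$ the form $\omega=P^{-1}d_yP\wedge\varphi$ is locally
integrable and has type $(d,0)$. By the Poincar\'e--Lelong formula
$d\omega=2\pi i\,[Z_w]\wedge\varphi$ as currents. Evaluating this on
$\beta$ we get
$$2\pi i\int_{\delta_w}\pi^*\varphi=
\pm\int_{\T_w}\omega\wedge(\rho_0-\rho_1).$$
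By \eqref{miss} $\omega$ is holomorphic over both balls. So the right
hand side is, up to sign, the difference of the integrals of $\omega$
over the tori $L=0$ and $L=sb$. The first of them gives the mean
value. On the second torus $1/P$ expands in a geometric series with
leading term $y^{-l_0}/P^{(l_0)}(w)$. Each monomial in $y$ occurs in
finitely many terms of this series, so the second integral is rational
in $w$.
\end{proof}

\begin{prop}\label{global}
The cycle $\delta_R$ pairs to zero with every class restricted from
$H^{d-1}(X)$.
\end{prop}

\begin{proof}
We first show that the compact set
$K_s=(L\circ\pi)^{-1}(O_1)\cap\{|w|\ge1\}$ lies, for large $s$, in a
disjoint union of coordinate balls of $X$. It is enough to check that
the sets $K_s$ have finitely many limit points as $s\to\infty$. Embed
$X$ in a projective space, and let $f$ be a coordinate function on one
of the standard affine charts. It is algebraic over $\C(x)$, so it
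satisfies a nontrivial relation $\sum_n\Phi_n(f)\,x^n=0$ with
polynomial $\Phi_n$. Among the exponents with $\Phi_n\ne0$ exactly
one, $n_0$, maximises $(n,b)$. Dividing by $x^{n_0}$ we see that
$\Phi_{n_0}(f)=0$ at every limit point in the chart. This leaves
finitely many values for each coordinate, as required.

Let $\lambda$ be a closed $(d-1)$-form on $X$. The number
$I=\int_{X_w}\lambda\wedge\beta$ does not depend on $w\in\mathcal A$.
Let $\chi$ be a smooth function of $|w|$, equal to $0$ for
$|w|\le R_1$ and to $1$ for $|w|\ge R_2$, and let
$\theta=d\arg w/2\pi$. Integration along the fibres gives
$$I=\pm\int_{X^\circ}\lambda\wedge\theta\wedge d\chi\wedge\beta .$$
The form $\chi\beta$ has compact support in $X^\circ$. Indeed, $L$ is
bounded on its support, $|z|$ is bounded above because $P$ is monic,
and $|z|$ is bounded below because $|w|\ge R_1$. Also $\chi\rho_0=0$
on $X^\circ$ by \eqref{miss}. Hence
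$d(\chi\beta)=d\chi\wedge\beta-\chi\rho_1$, and by Stokes' theorem
$$I=\pm\int_X\lambda\wedge\theta\wedge\chi\rho_1 .$$
The form $\theta\wedge\chi\rho_1$ is closed by \eqref{miss} and is
supported in $K_s$. Since $d-1>0$, the form $\lambda$ is exact near
$K_s$. Thus $I=0$.
\end{proof}

The third property reflects the light cone. We use $\xi$ as
coordinates on the hyperplane
$\Pi=\{(p,\xi)+q\tau=1\}\subset\C^{d+1}$.

\medskip
{\bf Definition.} {\it The pair $(P,r)$ has an oval if there are a
compact connected smooth hypersurface $S\subset\R^d$ enclosing the
origin and a factorisation $P_0|_\Pi=g^\mu h$ into polynomials, with
$\mu\ge1$, such that $g=0$, $dg\ne0$ and $h\ne0$ at all points of
$S$.}
\medskip

In this case $P_0|_\Pi$ is not constant, so $w$ is not constant on
$Z$.

\begin{prop}\label{oval}
If $(P,r)$ has an oval and $R$ is close enough to $1$, then $\delta_R$
does not vanish on $W_R$.
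\end{prop}

\begin{proof}
Near $S$ the map $g:\C^d\to\C$ is a submersion. So there are a bounded
neighbourhood $\mathcal N$ of $S$ in $\C^d$ and a smooth retraction
$\sigma$ of $\mathcal N$ onto the connected complex manifold
$V=\mathcal N\cap\{g=0\}$, such that $(\sigma,g)$ identifies
$\mathcal N$ with $V\times\{|g|<\kappa\}$. We may assume that $h\ne0$
and ${\rm Re}\,\xi\ne0$ on the closure of $\mathcal N$.

Write $R=e^\varepsilon$, and embed $\mathcal N$ in $\T_R$ by
$x=e^{\varepsilon\xi}$, $z=e^{\varepsilon\tau}$, $(\xi,\tau)\in\Pi$.
As $\varepsilon\to0$, the function $\varepsilon^{-\deg P_0}P$ tends to
$g^\mu h$ uniformly on $\mathcal N$. For small $\varepsilon$ its zeros
in $\mathcal N$ lie in $\{|g|<\kappa/2\}$, so
$\sigma:Z_R\cap\mathcal N\to V$ is proper. The map $\sigma\circ\pi$
from the manifold $M=\pi^{-1}(Z_R\cap\mathcal N)$ to $V$ is proper too.
Its degree is the intersection number of $Z_R$ with a fibre of
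$\sigma$. This is the winding number of $P$ along the circle
$|g|=\kappa/2$ in that fibre, which equals $\mu$.

Let $\eta$ be a compactly supported closed $(d-1)$-form on $V$,
Poincar\'e dual to $S$. Its class pulls back to
$H_c^{d-1}(Z_R\cap\mathcal N)$ and extends by zero to $\bar Z_R$. So
$(\sigma\circ\pi)^*\eta$ represents an element of $W_R$.

On $\mathcal N$ we have $L=\varepsilon\,{\rm Re}\,\xi$. We may assume
that $O_0$ lies inside $\varepsilon S$, that $O_1$ lies outside it,
and that both balls miss $L(\mathcal N)$. Then $\beta$ is closed on
$\mathcal N$, hence cohomologous to $\sigma^*(\beta|_V)$, and
$\int_S\beta=\pm1$ by Stokes' theorem. Therefore
$$\int_{\delta_R}(\sigma\circ\pi)^*\eta=
\int_M(\sigma\circ\pi)^*(\eta\wedge\beta|_V)=
\mu\int_V\eta\wedge\beta=\pm\mu\ne0 .\qedhere$$
\end{proof}

\section{Rational generating functions and monodromy}

Let $u$ be a function on $\Z^{d+1}$ which vanishes for large negative
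$t$ and has finite support in $n$ for each $t$. Its values on the
lattice line $m+\Z r$ are recorded by the series
$$G_m(w)=\sum_{j\in\Z}u(m+jr)\,w^{-j}.$$
We call the line {\it quiet} if $G_m$ converges for large $|w|$ and
extends to a meromorphic function on $\C^*$. This is so if
$u(m+jr)=0$ for large $j$. It is also so if $u(m+jr)$ differs from an
exponential polynomial in $j$ by a sequence which decays faster than
any exponential. We regard the lines $m+\Z r$ as the lattice points of
the space $\R^{d+1}/\R r$.

We will use two theorems of Deligne (theorems 4.1.1 and 4.2.6 in
\cite{D}). Let $X$ be a smooth projective variety with a morphism to
$\PP^1$ which is smooth over a Zariski open set $B$, and let $R\in B$.
Then the representation of $\pi_1(B,R)$ on $H^k(X_R)$ is completely
reducible, and its invariant vectors are the restrictions of classes
from $H^k(X)$.

\begin{theorem}\label{main}
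Let $d\ge2$ and let $\hat u$ be a rational function. Suppose that its
reduced denominator has an irreducible factor $P$ which satisfies
\eqref{stab}, and that $(P,r)$ has an oval. Then every translate of a
nonempty open cone in $\R^{d+1}/\R r$ contains a line which is not
quiet.
\end{theorem}

\begin{proof}
Suppose that all the lines in a translate of some open cone are quiet.
We may take the cone convex. It contains a basis of the lattice: take
a primitive vector in the cone, complete it to a basis, and add large
multiples of it to the other basis vectors. We use this basis for
$m_1,\dots,m_d$. Then the line through $\sum l_im_i$ is quiet whenever
all the $l_i$ are large.

This property survives multiplication of $\hat u$ by a Laurent
polynomial. So we may assume that $\hat u=Q/P$, where $Q$ is a Laurent
polynomial not divisible by $P$. By \eqref{stab} the series $\hat u$
now converges for $|x_1|=\dots=|x_d|=1$, $|z|>1$, and termwise
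integration gives
\begin{equation}\label{mean}
G_m(w)=\langle\zeta^mQ/P\rangle_w,\qquad |w|>1 .
\end{equation}
The set $\{P=Q=0\}$ has dimension at most $d-1$, so it contains
components of only finitely many $Z_w$. Choose $R$ as in Proposition
\ref{oval} and such that $Q$ vanishes on no component of $Z_R$.

Put $F=(y_1\cdots y_d)^\nu Q$ with $\nu$ large, and let $\varphi$ be any
polynomial $(d-1)$-form in $y$. By Proposition \ref{periods} and
\eqref{mean}, the period $\int_{\delta_w}\pi^*(F\varphi)$ is a rational
function of $w$ plus a finite linear combination of the functions
$w^jG_m$. Here $m=\sum l_im_i$, and all $l_i\ge\nu-\nu_0$ with $\nu_0$
depending only on $P$. So for large $\nu$ every such period extends to
a single-valued meromorphic function on $\C^*$.

On the other hand, analytic continuation along $\gamma\in\pi_1(B,R)$
turns the period over $\delta_R$ into the period over
$\gamma\delta_R$. Hence the class
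$c=\gamma\delta_R-\delta_R\in H_{d-1}(X_R^\circ)$ satisfies
$\int_c\pi^*(F\varphi)=0$ for all $\varphi$. Apply Proposition
\ref{derham} with $M=X^\circ_R$, taking for $Y$ the closure of $Z_R$
in $\C^d$. Since $Y\subset\bar Z_R$, we find that $c$ vanishes on
$W_R$. In other words, $\delta_R$ is a monodromy invariant linear form
on $W_R$.

By complete reducibility $W_R=W'\oplus W''$, where $W'$ consists of
the invariant vectors and $W''$ is spanned by the differences
$\gamma\alpha-\alpha$, $\alpha\in W_R$. We have just shown that
$\delta_R$ vanishes on $W''$. The elements of $W'$ are restricted from
$X$, so $\delta_R$ vanishes on $W'$ by Proposition \ref{global}. This
contradicts Proposition \ref{oval}.
\end{proof}

\section{Application to Huygens' principle}

\begin{theorem}\label{huygens}
Let $d\ge2$, and let \eqref{scheme} be a stable and consistent
explicit scheme. Then for every primitive timelike $r\in\Z^{d+1}$
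there are infinitely many lines $m+\Z r$ on which
$$\limsup_{j\to\infty}\|E(m+jr)\|^{1/j}>0 .$$
In particular, no lacuna of the scheme meets the interior of the light
cone.
\end{theorem}

\begin{proof}
The operation $F\mapsto F_0$ is multiplicative, and $\tau^2-a(\xi)$ is
irreducible for $d\ge2$. So $D$ has an irreducible factor $P$ with
$P_0=(\tau^2-a(\xi))^{\mu'}h'$, where $\mu'\ge1$ and $h'$ divides $h$.
Since $D$ is monic in $z$, we may take $P$ monic, and stability gives
\eqref{stab}.

Let $r=(p,q)$ be timelike. On $\Pi$ the equation $\tau^2=a(\xi)$ reads
$$g(\xi)=(1-(p,\xi))^2-q^2a(\xi)=0 .$$
The quadratic part of $g$ is negative definite and $g(0)=1$. So the
real zeros of $g$ form an ellipsoid enclosing the origin, on which
$dg\ne0$. By consistency $h'\ne0$ there. Thus $(P,r)$ has an oval.

As $\det\hat E=z^N/D$, the polynomial $P$ divides the reduced
denominator of some entry of $\hat E$. By Theorem \ref{main} this
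entry has infinitely many lines which are not quiet, and on each of
them the upper limit is positive.

Finally, if a lacuna meets the interior of the light cone, then it
contains a primitive timelike vector $r$. For every $m$ we then have
$E(m+jr)=0$ for large $j$, a contradiction.
\end{proof}

The proof shows that the tail does not reduce to static or purely
oscillating modes, such as the electrostatic field in Yee's scheme,
since these are allowed on a quiet line. For a scalar scheme with
several time levels it applies directly to the fundamental solution,
whose generating function is $1/D$.

The exponential bound cannot be improved. Take $d=3$ and consider the
dissipative scheme
\begin{equation}\label{damped}
u(\cdot,t+1)-2u(\cdot,t)+u(\cdot,t-1)=
-c^2\Lambda(T)\big(2u(\cdot,t)-u(\cdot,t-1)\big)
\end{equation}
with $0<c^2\le1/12$. Its behaviour is an instance of the effect found
in \cite{BMP}; we give a direct proof.

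\begin{prop}
The scheme \eqref{damped} is stable and consistent, and at every site
$n$ its Green's matrix decays exponentially as $t\to\infty$.
\end{prop}

\begin{proof}
Here $D=(z-1)^2+c^2(2z-1)\Lambda$ and $D_0=\tau^2-c^2(\xi,\xi)$. On the
unit torus $0\le\Lambda\le12$, and both roots of $D$ have modulus
$\sqrt{1-c^2\Lambda}$. So the scheme is stable, and
$G(z)=\langle x^n/D\rangle_z$ is holomorphic near every $z\ne1$ with
$|z|\ge1$. The entries of $\hat E$ are Laurent polynomials divided by
$D$. It therefore suffices to continue $G$ to a neighbourhood of $z=1$.

Put $k=(z-1)/\sqrt{c^2(2z-1)}$, so that $D=c^2(2z-1)(k^2+\Lambda)$.
With $x_j=e^{i\vartheta_j}$ and $v_j=2\sin(\vartheta_j/2)$ we have
$\Lambda=|v|^2$. The integral over $|v|\ge1$ is holomorphic near
$k=0$. In polar coordinates the integral over $|v|<1$ is a holomorphic
multiple of
$$\int_0^1\frac{\varrho^2f(\varrho^2)}{\varrho^2+k^2}\,d\varrho=
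\int_0^1\frac{\varrho^2f(\varrho^2)+k^2f(-k^2)}{\varrho^2+k^2}\,
d\varrho-kf(-k^2)\Big(\frac\pi2-\arctan k\Big),$$
where $f$ is holomorphic near $[0,1]$ and $k>0$ is small. The right
hand side is holomorphic near $k=0$.
\end{proof}

An implicit scheme has the form \eqref{scheme} with a rational matrix
$A(x)$. Unless $A$ is a Laurent polynomial, its Green's matrix has
infinite support after one step. Together with Theorem \ref{huygens}
this shows that no stable and consistent scheme, explicit or implicit,
has a Green's matrix supported within a distance $o(t)+{\rm const}$ of
the light cone. We do not know whether an implicit scheme with
infinite propagation speed can have an inner lacuna, because
Proposition \ref{global} uses that $P$ is monic.

\begin{thebibliography}{99}

\bibitem{ABG} M.F. Atiyah, R. Bott, L. G{\aa}rding, {\it Lacunas for
hyperbolic differential operators with constant coefficients I, II.}
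Acta Math. {\bf 124} (1970), 109--189; {\bf 131} (1973), 145--206.

\bibitem{BMP} Yu. Baryshnikov, S. Melczer, R. Pemantle, {\it
Asymptotics of multivariate sequences in the presence of a lacuna.}
arXiv:1905.04174.

\bibitem{BB} I. Bialynicki-Birula, {\it Weyl, Dirac, and Maxwell
equations on a lattice as unitary cellular automata.} Phys. Rev. D
{\bf 49} (1994), 6920--6927.

\bibitem{BH} T. Bloom, M. Herrera, {\it De Rham cohomology of an
analytic space.} Invent. Math. {\bf 7} (1969), 275--296.

\bibitem{CFL} R. Courant, K. Friedrichs, H. Lewy, {\it \"Uber die
partiellen Differenzengleichungen der mathematischen Physik.} Math.
Ann. {\bf 100} (1928), 32--74.

\bibitem{D} P. Deligne, {\it Th\'eorie de Hodge II.} Publ. Math. IHES
{\bf 40} (1971), 5--57.

\bibitem{DK} J.J. Duistermaat, W. van der Kallen, {\it Constant terms
in powers of a Laurent polynomial.} Indag. Math. {\bf 9} (1998),
221--231.

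\bibitem{H} J. Hadamard, {\it Lectures on Cauchy's Problem in Linear
Partial Differential Equations.} Yale University Press, 1923.

\bibitem{N} R. Narasimhan, {\it On the homology groups of Stein
spaces.} Invent. Math. {\bf 2} (1967), 377--385.

\bibitem{P} I.G. Petrovsky, {\it On the diffusion of waves and the
lacunas for hyperbolic equations.} Mat. Sb. {\bf 17(59)} (1945),
289--370.

\bibitem{RTT1} V.S. Ryaben'kii, S.V. Tsynkov, V.I. Turchaninov, {\it
Long-time numerical computation of wave-type solutions driven by
moving sources.} Appl. Numer. Math. {\bf 38} (2001), 187--222.

\bibitem{RTT2} V.S. Ryaben'kii, S.V. Tsynkov, V.I. Turchaninov, {\it
Global discrete artificial boundary conditions for time-dependent wave
propagation.} J. Comput. Phys. {\bf 174} (2001), 712--758.

\bibitem{S} Y.-T. Siu, {\it Every Stein subvariety admits a Stein
neighborhood.} Invent. Math. {\bf 38} (1976), 89--100.

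\bibitem{Y} K.S. Yee, {\it Numerical solution of initial boundary value
problems involving Maxwell's equations in isotropic media.} IEEE
Trans. Antennas Propag. {\bf 14} (1966), 302--307.

\end{thebibliography}
\end{document}
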